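# Acceleration Radiation from Falling Atoms: The Exact Spectrum and the Edge of the Planck Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ground-state atom falling into a black hole through the Boulware vacuum radiates, and in the near-horizon approximation its spectrum carries Hawking's Planck factor. We remove that approximation for a fast atom falling along the axis of any Kerr–Newman black hole in 3+1 dimensions. To lowest order in the coupling, the emission at every photon frequency, multipole and atomic gap follows from one real differential equation in the gap. Summing the multipoles for a non-extremal hole, we prove that Hawking's exponent holds only below a sharp edge. For a Schwarzschild hole the edge is at $\nu=\omega/6E$, where $\omega$ is the gap and $E$ the Lorentz factor. Above it we obtain the exponent in closed form. The far tail is a stretched exponential set by the photon sphere.

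## Ia. Introduction: Two Older Ideas

Unruh showed that a detector can be excited by a field in its vacuum state [1]. Thirteen years later, Whiting found an integral transform that turns the radial wave equation of a rotating black hole into an equation with better positivity properties, and used it to prove mode stability [2]. These two ideas turn out to meet. The amplitude for a fast falling atom to become excited and emit a photon *is* Whiting's transform of the photon's mode function, and the variable of the transformed equation is the atomic gap.

## Ib. Introduction: Overview

Scully et al. [3] and Ben-Benjamin et al. [4] found that an atom falling through the Boulware vacuum emits photons of frequency $\nu$ with probability

$$P\propto\frac1{e^{2\pi\nu/\kappa}-1},\tag{1}$$

where $\kappa/2\pi$ is the Hawking temperature [5] and $G=c=\hbar=k_{\rm B}=1$. This is horizon brightened acceleration radiation (HBAR). The derivation in Ref. [4] has one space dimension, replaces the black hole by Rindler space, and takes the gap $\omega$ to be large.

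The near-horizon argument has since been extended to general static and to rotating holes [6,7]. Detectors on null paths were considered in Ref. [8]. The most recent work obtains finite-gap and switching corrections for a selected outgoing mode [9,10]. Reference [11] uses exact modes, with their transmission factors, for an interaction of finite duration outside the horizon. To our knowledge, none of this work gives the full spectrum at infinity, or the range of frequencies in which Eq. (1) describes it.

We answer both questions for a fast atom, meaning one with Lorentz factor $E\to\infty$ at fixed

$$k=\omega/E .$$

Let $\mathcal N(\nu,k)$ be the limit of $\omega^2\,dN/d\nu$, where $N$ counts the photons reaching infinity in all multipoles. We obtain $\mathcal N$ exactly, in Eq. (20). For a Schwarzschild hole of mass $M$, its high-frequency behavior is

$$\ln\mathcal N=-\nu I+O(\ln\nu),\qquad
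I=\begin{cases}8\pi M,&\nu\le k/6,\\[2pt] 2M\left[4\varphi+3\sin2\varphi+4\arctan(2\tan\varphi)\right],&\nu> k/6,\end{cases}\tag{2}$$

where $\sin^2\varphi=k/6\nu$. The first line is Hawking's exponent, and the second is strictly smaller. For a given atom, the spectrum ends as

$$\ln\mathcal N=-6\sqrt6\,M\sqrt{k\nu}+O(\ln\nu),\qquad\nu\to\infty,\tag{3}$$

which lies above every thermal spectrum. We prove the corresponding laws for every non-extremal Kerr–Newman hole.

One might object that an exponentially small result could be swamped by corrections in $1/E$. For the Schwarzschild hole we show that it is not: Eqs. (2) and (3) hold once $E$ exceeds a power of $M\nu$.

The transform, and the fact that it leads to a real equation, are due to Whiting [2]. Its endpoint asymptotics and conserved current were developed for stability proofs in Kerr [12], Kerr–Newman [13] and extremal Kerr [14], and it was recast as a Fourier transform in Ref. [15]. We rederive what we need. Our contribution is its identification with the atomic amplitude and the emission laws that follow. Classical radiation from a fast particle on the same trajectory was computed numerically in Ref. [16].

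Section II sets up the amplitude, and Sec. III evaluates it. In Sec. IV we sum the multipoles and locate the edge. Section V relates the edge to the equivalence principle, and Sec. VI concludes.

## II. Quantum Optics Route to the Emission Amplitude

### IIa. The atom and the outgoing modes

Take a Kerr–Newman hole with mass $M$, rotation parameter $a$ and charge $Q$. Define

$$d=\sqrt{M^2-a^2-Q^2}\ge0,\quad x=r-M,\quad \Delta=x^2-d^2,\quad \varrho^2=r^2+a^2,\quad f=\Delta/\varrho^2 .$$

The horizon is at $r_+=M+d$, and $\kappa=d/\varrho_+^2$. Outside it $0<f<1$. We will use the identity

$$\varrho^2=\Delta+2Mx+2M^2-Q^2 .\tag{4}$$

With $dr_*=dr/f$ and $v=t+r_*$, the metric on the axis is $ds^2=f\,dv^2-2\,dv\,dr$. An atom falling along the axis obeys

$$\frac{dr}{d\tau}=-w,\qquad \frac{dv}{d\tau}=\frac1{E+w},\qquad w=\sqrt{E^2-f},$$

and we put $\tau=0$ at the horizon. As in Ref. [4], a neutral massless scalar field $\hat\Phi$ represents the photons, and the interaction is

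$$\hat V(\tau)=g\left(\hat\sigma e^{-i\omega\tau}+\hat\sigma^\dagger e^{i\omega\tau}\right)\hat\Phi .$$

It is switched on by a factor $e^{\epsilon\tau}$, with $\epsilon\to0^+$.

Only axisymmetric modes are nonzero on the axis. They are not superradiant, so their Boulware vacuum is unambiguous. The modes that describe a photon at future null infinity are

$$\phi_{\nu\ell}=\frac{e^{-i\nu v}}{\sqrt{4\pi\nu}}\,\psi_\ell(r)S_\ell(\theta),\qquad \psi_\ell=e^{i\nu r_*}\chi_\ell/\varrho .$$

Here $S_\ell$ is a real normalized eigenfunction of $-\nabla^2+a^2\nu^2\sin^2\theta$ on the unit sphere. Its eigenvalue satisfies $\lambda=\lambda_\ell\ge\ell(\ell+1)$. The radial function obeys

$$\frac{d^2\chi}{dr_*^2}+(\nu^2-V)\chi=0,\qquad V=\frac{\Delta}{\varrho^4}\left[\lambda+\varrho\left(\frac{r\Delta}{\varrho^3}\right)'\right],\tag{5}$$

$$\chi\simeq\mathcal T e^{i\nu r_*}\quad(r\to r_+),\qquad \chi\simeq e^{i\nu r_*}+\mathcal Re^{-i\nu r_*}\quad(r\to\infty).\tag{6}$$

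We have $|\mathcal T|^2+|\mathcal R|^2=1$, and $|\mathcal T|^2$ is the greybody factor.

Wave packets of these modes vanish inside the hole, so only the exterior part of the trajectory contributes. To order $g^2$, the counter-rotating term gives

$$\omega^2\frac{dN}{d\nu}=\frac{g^2k^2}{4\pi\nu}\sum_\ell S_\ell(0)^2\,|F^E_\ell|^2,\qquad F_\ell^E=\int_{r_+}^\infty dr\,\frac Ew\,e^{i\Theta}\psi_\ell ,\tag{7}$$

where

$$\Theta'=\frac{\omega+i\epsilon}{w}+\frac{\nu}{w(E+w)} .$$

We fix the irrelevant constant phase by $\Theta(r_+)=kd$.

### IIb. The fast atom

In terms of $\psi$, Eq. (5) reads

$$(\Delta\psi')'-2i\nu\varrho^2\psi'-2i\nu r\psi-\lambda\psi=0 .$$

Multiply by a function $\eta(r)$ that is smooth at $r_+$ and decays exponentially, and integrate by parts. The boundary term is $\eta(\Delta\psi'-2i\nu\varrho^2\psi)-\Delta\psi\eta'$. By Eq. (6) it vanishes at the horizon, so

$$\int_{r_+}^\infty dr\,\psi\left[(\Delta\eta')'+2i\nu\varrho^2\eta'+2i\nu r\eta-\lambda\eta\right]=0 .\tag{8}$$

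Put $P=\Delta\Theta'^2+2\nu\varrho^2\Theta'+\lambda$ and $Z=\Delta\Theta'+\nu\varrho^2$. The choice $\eta=e^{i\Theta}\beta/P$ gives

$$\int dr\,\psi e^{i\Theta}\beta=\int dr\,\psi e^{i\Theta}\,\mathcal D(\beta/P),\qquad \mathcal D\beta=(\Delta\beta')'+2iZ\beta'+iZ'\beta .\tag{9}$$

Say that $\beta$ has size $s(r)$ if $|\partial_r^j\beta|\le C_jr^{-j}s$ for all $j$. Fix $\nu,k>0$. Uniformly for $E\ge2$ and small $\epsilon$, the functions $E/w$ and $\Theta'$ have size 1. Since ${\rm Re}\,\Theta'\ge k$, the function $1/P$ has size $(r^2+\lambda)^{-1}$. Each use of Eq. (9) therefore reduces the size of $\beta$ by $(r^2+\lambda)^{-1/2}$.

After two uses the integral converges absolutely and uniformly. Hence the limit $\epsilon\to0$ exists, and it is unchanged if the regulator is replaced by $e^{-\epsilon x}$. Also,

$$\lim_{E\to\infty}F^E_\ell=F_\ell(k)\equiv\int_{r_+}^\infty dr\,e^{ikx}\psi_\ell(r),\tag{10}$$

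where real $k$ is approached from above. Further uses of Eq. (9) give $|F^E_\ell|\le C_j(1+\lambda)^{-j}\sup|\psi_\ell|$ for every $j$.

To pass the limit through the sum over $\ell$, we need polynomial bounds on $S_\ell$ and $\psi_\ell$. The Sobolev inequality on the sphere gives

$$S_\ell(0)^2\le C(1+\lambda+a^2\nu^2)^2.\tag{11}$$

For large $\lambda$, the set $V\ge\nu^2$ is one interval, with $V$ increasing to its left and decreasing to its right. The quantity $|d\chi/dr_*|^2+(\nu^2-V)|\chi|^2$ has derivative $-(dV/dr_*)|\chi|^2$. By Eq. (6), it is at most $4\nu^2$ on both sides of that interval. There $|d\chi/dr_*|\le2\nu$, and $|\chi|^2\le8$ wherever $V\le\nu^2/2$. The regions $\nu^2/2\le V\le\nu^2$ have $r_*$-length $O(\sqrt\lambda)$, and $|\chi|^2$ is convex where $V\ge\nu^2$. Thus $\sup|\chi|=O(\sqrt\lambda)$.

Dominated convergence now gives

$$\mathcal N(\nu,k)=\frac{g^2k^2}{4\pi\nu}\sum_\ell S_\ell(0)^2|F_\ell(k)|^2 .\tag{12}$$

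## III. The Whiting Path to the Exact Spectrum

### IIIa. A real equation in the gap

Write $D=k(k+2\nu)$ and $K=(2M^2-Q^2)\nu$. Take $\eta=e^{ikx}$ in Eq. (8), with ${\rm Im}\,k>0$. By Eq. (4), the bracket is $e^{ikx}$ times

$$-D(x^2-d^2)-4M\nu kx-2Kk-\lambda+2i(k+\nu)x+2iM\nu .$$

Under the integral, $x$ acts as $-i\,d/dk$. Hence

$$(DF')'+4iM\nu kF'+\left(2iM\nu+d^2D-2Kk-\lambda\right)F=0 .$$

The substitution $F=(k+2\nu)^{-2iM\nu}G$ removes the imaginary terms and leaves

$$(DG')'+(U-\lambda)G=0,\tag{13}$$

$$U(k)=d^2D-2Kk+\frac{4M^2\nu^2k}{k+2\nu}=\frac{M^2k^3}{k+2\nu}-Q^2k^2-a^2D .\tag{14}$$

The equation is regular for $k>0$, so it also holds on that half-line, where $|F|=|G|$.

### IIIb. The two ends of the gap axis

Let $d>0$. By the standard theory of irregular singular points [17, Ch. 7], Eq. (13) has a basis of solutions $y,\bar y$ with

$$y\sim k^{-1}\exp\left[i\left(dk-\tfrac Kd\ln k\right)\right],\qquad k\to\infty .\tag{15}$$

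This asymptotic form may be differentiated and holds in a sector about the positive axis. At $k=0$ both Frobenius exponents vanish, so

$$y=\alpha\ln k+O(1),\qquad k\to0 ,\tag{16}$$

which defines $\alpha$. The equation is real, so it has the conserved current

$$D\,{\rm Im}(\bar yy')=d .\tag{17}$$

In particular $\alpha\neq0$, since otherwise $y$ would be a multiple of a real solution.

**Large $k$ probes the horizon.** There $\psi=(r-r_+)^{i\nu/\kappa}h(r)$, with $h$ smooth and $|h(r_+)|=|\mathcal T|/\varrho_+$. Split the integral (10) with a smooth cutoff. Away from the horizon $P\ge ck^2r^2$, so Eq. (9) makes that part smaller than any power of $k$. The standard endpoint expansion of a Fourier integral [18] applies to the rest and gives

$$F=h(r_+)\,\Gamma(1+i\nu/\kappa)\,(-ik)^{-1-i\nu/\kappa}e^{ikd}+O(k^{-2}).$$

There is no term in $e^{-ikd}$, so $G=Ay$ for a constant $A$. With $|\Gamma(1+is)|^2=\pi s/\sinh\pi s$, we find

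$$|A|^2=\frac{2\pi\nu}{d}\,\frac{|\mathcal T|^2}{e^{2\pi\nu/\kappa}-1}.\tag{18}$$

**Small $k$ probes infinity.** There $\psi=(\mathcal R+e^{2i\nu r_*})/r+O(r^{-2})$. The oscillating term contributes $O(1)$, by one integration by parts. So $F=-\mathcal R\ln k+O(1)$, and

$$|A|^2|\alpha|^2=|\mathcal R|^2 .\tag{19}$$

Equations (12) and (18) give the exact spectrum,

$$\boxed{\;\mathcal N(\nu,k)=\frac{g^2}{2d}\sum_\ell S_\ell(0)^2\,\frac{|\mathcal T_\ell|^2}{e^{2\pi\nu/\kappa}-1}\;k^2|y_\ell(k)|^2\;}\tag{20}$$

for all $\nu,k>0$. We can also eliminate the radial problem entirely. Inserting Eqs. (18) and (19) into $|\mathcal T|^2+|\mathcal R|^2=1$ yields

$$|F_\ell(k)|^2=\frac{|y_\ell(k)|^2}{|\alpha_\ell|^2+\dfrac d{2\pi\nu}\left(e^{2\pi\nu/\kappa}-1\right)} .\tag{21}$$

As a check, take a Schwarzschild hole with $\ell=0$ and $M\nu\ll1$. Then $y\simeq e^{iMk}/k$ for $k\gg\nu$, and this matches $(2\nu)^{-1}\ln(1+2\nu/k)$ for $Mk\ll1$. So $|\alpha|\simeq1/2\nu$, and Eqs. (18) and (19) reproduce the known greybody factor $16M^2\nu^2$ [19].

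### IIIc. Extremal holes

For $d=0$ we have $K=\nu\varrho_+^2$ and $U<0$. The solutions of Eq. (13) behave as $k^{-3/4}\exp(\pm2\sqrt{2Kk})$. The same splitting as above shows that $F$ is bounded at large $k$. It is not identically zero, because the Laplace transform is injective. Hence $G$ is a nonzero multiple of the decaying solution $y$, which we take to be positive at large $k$.

Since $\lambda-U>0$, this solution is positive with $Dy'<0$ increasing on the whole half-line. In particular $\alpha\ne0$. Equation (19) still holds, so

$$|F_\ell|^2=|\mathcal R_\ell|^2\,\frac{y_\ell(k)^2}{\alpha_\ell^2}\sim C_{\nu\ell}\,k^{-3/2}e^{-4\varrho_+\sqrt{2\nu k}}\quad(k\to\infty),\qquad C_{\nu\ell}>0 .\tag{22}$$

The atom thus radiates into every multipole at every frequency, although the Hawking temperature is zero. A related Bessel-function form was found in Ref. [9], in a local model of a degenerate throat.

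## IV. Barrier Trick for Summing the Multipoles

In this section $d>0$. In estimates we measure lengths in units of $M$ and put

$$\Lambda=2+\nu+\nu^{-1}+\lambda+k+k^{-1}.$$

We write $X\lesssim Y$ if $X\le\Lambda^CY$, with $C$ depending only on the black hole. We write $X\approx Y$ if this holds in both directions.

### IVa. One multipole

We have $U(0)=0$ and $U'(0)\le0$, while $U''=2d^2-16M^2\nu^3/(k+2\nu)^3$ increases to $2d^2$. So $U$ decreases on an initial interval, possibly empty, and then increases. The region $\lambda>U$ is therefore a single barrier $0<k<k_t$.

Change variable by $k=\nu(\cosh\xi-1)$, and let a dot denote $d/d\xi$. Equation (13) becomes

$$\ddot G+\coth\xi\,\dot G=pG,\qquad p=\lambda-U .$$

Define the barrier integral

$$B(k_1,k_2)=\int_{k_1}^{k_2}dk\,\sqrt{\frac{p_+}{D}}=\int d\xi\,\sqrt{p_+},\qquad p_+=\max(p,0).$$

The WKB method suggests

$$|y(k)|\approx e^{B(k,\infty)},\qquad|\alpha|\approx e^{B(0,\infty)},\tag{23}$$

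$$\tilde k\left(|y(\tilde k)|+|y'(\tilde k)|\right)\lesssim e^{B(k,\infty)}\quad\text{for all }\tilde k\ge k .\tag{24}$$

We need these estimates uniformly in all parameters, so we prove them in four steps.

**Step 1: far beyond the barrier.** The function $X=\sqrt D\,y$ obeys $X''+(d^2-W)X=0$, where

$$W=d^2-\frac{U-\lambda}{D}-\frac{\nu^2}{D^2}.$$

For $\tilde k\ge\Lambda$, Eq. (14) gives $|W(\tilde k)|\le C\Lambda/\tilde k$ and $|W'(\tilde k)|\le C\Lambda/\tilde k^2$. Choose $C_0\ge1$ large enough that, beyond $C_0\Lambda$, both $|W|$ and $\int|W'|$ are at most $d^2/2$ and the barrier has ended.

The energy $|X'|^2+(d^2-W)|X|^2$ has derivative $-W'|X|^2$ and tends to $2d^2$. By Gronwall's inequality it stays bounded. Thus $|y|+|y'|\le C/\tilde k$ for $\tilde k\ge C_0\Lambda$.

**Step 2: the upper bound.** Let $\xi_k$, $\xi_t$ and $\xi_1$ correspond to $k$, $k_t$ and $C_0\Lambda$. Put

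$$\Pi=1+\max_{[0,\xi_1]}\sqrt{|p|},\qquad \xi_0=\min(\xi_k,1/\Pi),\qquad \mu=\sqrt{1+|p|}.$$

Then $\Pi$, $1/\xi_0$ and $\sinh\xi_1$ are all $\lesssim1$. Since $|p|$ has at most three monotone pieces,

$$\int_{\xi_0}^{\xi_1}d\xi\left(1+\coth\xi+|\dot\mu|/\mu\right)=O(\ln\Lambda).\tag{25}$$

For $\mathcal E=\mu|y|^2+|\dot y|^2/\mu$, the equation gives

$$\dot{\mathcal E}=\dot\mu\left(|y|^2-\frac{|\dot y|^2}{\mu^2}\right)+2\left(\mu+\frac p\mu\right){\rm Re}(\bar y\dot y)-\frac{2\coth\xi}{\mu}|\dot y|^2 .$$

Because $0<\mu+p/\mu\le1+2\sqrt{p_+}$, it follows that

$$|\dot{\mathcal E}|/\mathcal E\le2\sqrt{p_+}+1+2\coth\xi+|\dot\mu|/\mu .$$

Integrating inward from $\xi_1$ gives $|y|+|\dot y|\lesssim e^{B(\,\cdot\,,\infty)}$ on $[\xi_0,\xi_1]$. Together with Step 1, this proves Eq. (24). The current (17) then supplies a weak lower bound,

$$|y(k)|\gtrsim e^{-B(k,\infty)}.\tag{26}$$

**Step 3: the coefficient $\alpha$.** Let $y_0$ be the regular solution with $y_0(0)=1$. It obeys

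$$\sinh\xi\,\dot y_0=\int_0^\xi d\xi'\,p\,y_0\sinh\xi' .$$

On $[0,\xi_0]$ this implies $2/3\le y_0\le4/3$ and $|\dot y_0|\le\Pi$.

Inside the barrier, $y_0$ is positive and increasing. The Riccati equation gives $(\dot y_0/y_0)^{\displaystyle\cdot}\le\Pi^2-(\dot y_0/y_0)^2$, so $\dot y_0\le\Pi y_0$. The combination $H=\mu y_0+\dot y_0$ satisfies

$$\dot H=\mu H+(\dot\mu-1)y_0-\coth\xi\,\dot y_0 .$$

By Eq. (25) and $|\mu-\sqrt p|\le1$, we get $y_0\approx H\approx e^{B(0,\,\cdot\,)}$ on $[\xi_0,\xi_t]$.

At $\xi_*=\max(\xi_0,\xi_t)$ we therefore have $y_0\approx e^{B(0,\infty)}$, $|\dot y_0|\lesssim y_0$ and $|y|+|\dot y|\lesssim1$. The Wronskian, evaluated at $\xi\to0$, is

$$\sinh\xi\,(y_0\dot y-\dot y_0y)=2\alpha .\tag{27}$$

Evaluating it at $\xi_*$ gives $|\alpha|\lesssim e^{B(0,\infty)}$. Multiplying it by $\bar y$ and taking the imaginary part gives $d\,y_0=2\nu\,{\rm Im}(\alpha\bar y)$. At $\xi_*$, this is the reverse inequality.

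**Step 4: the lower bound.** Suppose $B(k,\infty)\ge1$, so that $\xi_t-\xi_k\ge1/\Pi$. Integrating Eq. (27),

$$\frac{y(\xi_k)}{y_0(\xi_k)}=\frac{y(\xi_t)}{y_0(\xi_t)}-2\alpha\int_{\xi_k}^{\xi_t}\frac{d\xi}{y_0^2\sinh\xi}.$$

On $[\xi_k,\xi_k+1/\Pi]$, $y_0$ grows by at most a factor $e$. The positive integral is therefore $\gtrsim y_0(\xi_k)^{-2}$, and

$$|y(k)|\ge\Lambda^{-C}e^{B(k,\infty)}-\Lambda^Ce^{-B(k,\infty)} .$$

This is the required bound when $B(k,\infty)$ exceeds a large multiple of $\ln\Lambda$. Otherwise Eq. (26) suffices. The proof of Eq. (23) is complete.

Inserting Eq. (23) into Eq. (21), we obtain

$$|F_\ell(k)|^2\approx e^{-J(\lambda_\ell)},\qquad J(\lambda)=\max\left\{2B(0,k),\ \frac{2\pi\nu}\kappa-2B(k,\infty)\right\}.\tag{28}$$

The first entry is nondecreasing in $\lambda$ and the second is nonincreasing. So $J$ is smallest where they are equal, which is where $B(0,\infty)=\pi\nu/\kappa$.

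### IVb. The photon sphere

We now show that this happens at the critical impact parameter. Let $r_p$ minimize $\varrho^4/\Delta$ outside the horizon, and put

$$b^2=\varrho_p^4/\Delta_p>a^2 .$$

The sphere $r=r_p$ carries the photon orbits with no axial angular momentum. For a Schwarzschild hole, $r_p=3M$ and $b=3\sqrt3M$. The condition for a minimum is $2r_p\Delta_p=\varrho_p^2x_p$. By Eq. (4), it can be written as

$$\Delta_p-2Md^2/x_p=2M^2-Q^2 .\tag{29}$$

Let $u(q)=U(\nu q)/\nu^2$, which does not depend on $\nu$. We complete the square of one polynomial in two ways:

$$\begin{aligned}\Delta q^2+2\varrho^2q+b^2&=\Delta\left(q+\frac{\varrho^2}\Delta\right)^2+b^2-\frac{\varrho^4}\Delta\\&=q(q+2)\left(r-\frac{Mq}{q+2}\right)^2+b^2-u(q).\end{aligned}\tag{30}$$

The first form vanishes to second order at $(r,q)=(r_p,-z_p)$, where

$$z_p=\varrho_p^2/\Delta_p=2r_p/x_p .$$

At that point $Mq/(q+2)=r_p$. The second form then shows that $b^2-u$ has a double zero at $q=-z_p$.

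Now $(q+2)(b^2-u)$ is a cubic with leading coefficient $-d^2$, and it equals $8M^2$ at $q=-2$. Since $z_p-2=2M/x_p$, we conclude that

$$(q+2)\left(b^2-u(q)\right)=d^2(q+z_p)^2(z_c-q),\qquad z_c=\frac{2\Delta_p}{d^2}.$$

For $\lambda=b^2\nu^2$, the barrier integral is therefore elementary. We have $2B(0,k)=\nu I(k/\nu)$, with

$$I(z)=2d\int_0^{\min(z,z_c)}dq\,\frac{q+z_p}{q+2}\sqrt{\frac{z_c-q}{q}} .\tag{31}$$

For the complete integral we use

$$\int_0^cdq\sqrt{\frac{c-q}q}=\frac{\pi c}2,\qquad\int_0^c\frac{dq}{q+2}\sqrt{\frac{c-q}q}=\pi\left(\sqrt{1+c/2}-1\right),$$

and $\sqrt{1+z_c/2}=x_p/d$. Equations (29) and (4) then give

$$I(z_c)=2\pi\left[\frac{\Delta_p}d+2M-\frac{2Md}{x_p}\right]=\frac{2\pi\varrho_+^2}{d}=\frac{2\pi}\kappa .\tag{32}$$

The two entries in Eq. (28) thus agree at $\lambda=b^2\nu^2$, and

$$\min_\lambda J(\lambda)=J(b^2\nu^2)=\nu I(k/\nu).\tag{33}$$

### IVc. All multipoles

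Fix $n$, and let $\nu\to\infty$ with $\nu^{-n}\le k\le\nu^n$.

**Upper bound.** Choose $n_1$ large. There are polynomially many multipoles with $\lambda\le\nu^{n_1}$. By Eqs. (11), (28) and (33), each contributes at most a power of $\nu$ times $e^{-\nu I}$.

For $\lambda>\nu^{n_1}$ we have $U\le\lambda/2$ on $[0,k]$, and $\xi_k\ge c\nu^{-(n+1)/2}$. Therefore

$$J\ge\sqrt{2\lambda}\,\xi_k\ge\lambda^{1/4}+2\pi\nu/\kappa .$$

These multipoles contribute $O(e^{-\nu I})$ in total, apart from the prefactor in Eq. (12).

**Lower bound.** One multipole is enough. Multiply $\exp\left[i\nu\int d\theta\sqrt{b^2-a^2\sin^2\theta}\right]$ by a fixed smooth bump function supported away from the poles. This solves the angular equation with eigenvalue $b^2\nu^2$ up to an error of norm $O(\nu)$. By the spectral theorem, some $\ell$ has $|\lambda_\ell-b^2\nu^2|\le C\nu$.

In this range of $\lambda$ the turning point is simple. So $\partial B/\partial\lambda=\tfrac12\int_{p>0}d\xi/\sqrt p=O(1/\nu)$, and $J(\lambda_\ell)=\nu I+O(1)$.

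It remains to show that this multipole couples to the atom. The quantity $S_\theta^2+(\lambda-a^2\nu^2\sin^2\theta)S^2$ has derivative

$$-2\cot\theta\,S_\theta^2-a^2\nu^2\sin2\theta\,S^2\le0\qquad(0<\theta<\pi/2).$$

Since $S$ is even or odd about the equator, $(\lambda-a^2\nu^2)S(\theta)^2\le\lambda S(0)^2$ everywhere. Normalization gives $4\pi S_\ell(0)^2\ge1-a^2\nu^2/\lambda_\ell$, which stays away from zero because $b^2>a^2$.

**Result.** For every non-extremal Kerr–Newman hole, uniformly for $\nu^{-n}\le k\le\nu^n$,

$$\boxed{\;\ln\mathcal N(\nu,k)=-\nu\,I(k/\nu)+O(\ln\nu)\;}\tag{34}$$

By Eqs. (31) and (32), $I$ equals Hawking's value $2\pi/\kappa$ if and only if

$$\nu\le\nu_c=\frac{\omega}{E}\;\frac{M^2-a^2-Q^2}{2\Delta(r_p)} .\tag{35}$$

Just above this edge, $2\pi/\kappa-I$ grows as $(\nu-\nu_c)^{3/2}$. Far above it, $I(z)=2b\sqrt{2z}\,[1+O(z)]$. At fixed $k$, therefore,

$$\ln\mathcal N=-2b\sqrt{2k\nu}+O(\ln\nu).\tag{36}$$

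For a Schwarzschild hole, $z_p=3$ and $z_c=6$. The substitution $q=6\sin^2\varphi$ in Eq. (31) gives Eq. (2), and Eq. (36) becomes Eq. (3).

### IVd. A finite Lorentz factor

Take $a=Q=0$ and $\nu\ge1$, and put

$$w_\infty=\sqrt{E^2-1},\qquad\delta=2/w_\infty^2,\qquad\zeta=w_\infty/w=\sqrt{r/(r+\delta)} .$$

In the half-plane ${\rm Im}\,r>0$, $\zeta$ is analytic and ${\rm Re}\,w>0$. With $k_\infty=\Theta'(\infty)$, it follows that

$$0\le k_\infty-k\le C(k+\nu)\delta,\qquad|\Theta'-k_\infty|\le C(k+\nu)|\zeta-1| .$$

Integrating along a straight segment from $r_+$ gives

$$|\Theta-k_\infty x|\le C(k+\nu)\,\delta\ln\frac{3+|r|}{\delta}.$$

Write $(E/w)e^{i\Theta}=e^{ik_\infty x}m(r)$. If $E$ exceeds a large multiple of $k+\nu$, then throughout the half-plane

$$|m-1|\le C|\zeta-1|+C\,\frac{k+\nu}E\,|\zeta|\,(3+|r|)^{1/10}.$$

On every horizontal line, the $L^{3/2}$ norm of $\zeta-1$ is $O(\delta^{2/3})$. Hence $(m-1)/(x+i)$ belongs to the Hardy space $H^{3/2}$, with norm at most $C(k+\nu)/E$. Its Fourier transform is supported on a half-line, and the Hausdorff–Young inequality gives

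$$m=1+(x+i)\int_0^\infty dq\,c(q)e^{iqx},\qquad\|c\|_{L^3}\le C\,\frac{k+\nu}E .$$

Insert this into Eq. (7) with the regulator $e^{-\epsilon x}$. The regulator can be removed, because $F$ and $F'$ are $O(1/|k|)$ just above the real axis by Eq. (15). We obtain

$$F^E=F(k_\infty)+i\int_0^\infty dq\,c(q)\,(F-F')(k_\infty+q).$$

Only arguments larger than $k$ occur. Hölder's inequality and Eqs. (23) and (24) then yield

$$F^E_\ell=F_\ell(k)\left[1+O(\Lambda^C/E)\right].\tag{37}$$

The error is *relative*, however small $F_\ell$ may be. The upper bound of Sec. IVc needs only $|F^E_\ell|\lesssim|F_\ell|$. The lower bound uses one multipole, for which $\Lambda$ is at most a power of $\nu$.

So for each $n$ there is an $n'$ such that, for a Schwarzschild hole, Eq. (34) holds for $\omega^2dN/d\nu$ itself, uniformly for $E\ge\nu^{n'}$.

## V. The Edge and the Equivalence Principle

Reference [4] obtains Eq. (1) by equating a falling atom with a static atom in the Rindler vacuum. Equation (20) gives the exact correction to this equivalence. Apart from the greybody factor, it is $k^2|y_\ell(k)|^2$.

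At fixed $\nu$, this factor tends to 1 as $k\to\infty$. Equations (19), (23) and (24) give $k|F_\ell(k)|\le C(1+\lambda)^Ce^{-B(0,1)}$ for all $k\ge1$. Since $B(0,1)$ grows as $\sqrt\lambda$, the limit passes through the sum:

$$\lim_{k\to\infty}\mathcal N=\frac{g^2}{2d}\sum_\ell S_\ell(0)^2\frac{|\mathcal T_\ell|^2}{e^{2\pi\nu/\kappa}-1}.\tag{38}$$

For a Schwarzschild hole, $S_\ell(0)^2=(2\ell+1)/4\pi$. The atom then emits exactly the mean spectrum that Hawking's process emits in a time $g^2/4M\omega^2$. Term by term, Eq. (38) also holds for any fixed $E>1$ as $\omega\to\infty$, since the endpoint argument of Sec. IIIb applies equally to Eq. (7). The result of Ref. [4] is thus recovered as the large-gap limit.

The edge has a simple interpretation, which is not needed for the proofs. A light ray with frequency $\nu$ and angular momentum $\sqrt\lambda$ has frequency $-\omega$ in the frame of the fast atom where

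$$\Delta k^2+2\nu\varrho^2k+\lambda=0 .$$

Completing the square as in Eq. (30) shows that this resonance condition has real solutions $r$ precisely when $\lambda\le U(k)$. They lie behind the horizon, where $\Delta<0$. Continuing the ray across the horizon costs the Boltzmann factor, as in the tunneling picture of Hawking radiation [20].

The rays that escape over the potential barrier have $\lambda\le b^2\nu^2$. All of them have a real resonance point if $U(k)\ge b^2\nu^2$, and this inequality is Eq. (35). At higher frequencies, the rays that skim the photon sphere resonate at complex $r$, and they are emitted more readily than the horizon alone would allow.

The edge frequency is of order $d^2$, while the Hawking temperature is of order $d$. For a given atom, the edge therefore falls below the thermal scale as the hole approaches extremality.

## VI. Conclusions

We have obtained the exact 3+1-dimensional HBAR spectrum of a fast atom on the axis of a Kerr–Newman hole, Eqs. (20)–(22). It reduces to the greybody-weighted Planck law at large gap. Summed over all multipoles, it keeps Hawking's exponent up to the frequency (35) and no further. Beyond that frequency it follows Eq. (34), and it ends in the stretched exponential (36).

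These results are at order $g^2$, for a scalar field and a prescribed trajectory. For charged or rotating holes the limit $E\to\infty$ is taken first. For Schwarzschild holes, a Lorentz factor polynomial in $M\nu$ suffices. We have not located the edge for a slow atom, whose amplitude is not governed by Eq. (13).
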